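\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\su}{\mathsf u}
\newcommand{\sg}{\mathsf g}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Optimal growth of the source]{On the optimal growth of the source in the wave equation with hyperbolic dynamical boundary conditions and localized nonlinear damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $u_{tt}-\Delta u+P(x,u_t)=f(x,u)$ in a bounded $C^2$ open subset of $\R^N$, with a nonlinear hyperbolic dynamical boundary condition. The damping grows like $\alpha(x)|u_t|^{m-1}$, where $\alpha\ge0$ may vanish, and the source is locally Lipschitz with growth $|u|^{p-1}$. Vitillaro proved local Hadamard well--posedness in the energy space for $p\le1+r/2$, where $r=2N/(N-2)$.

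We enlarge this range for every bounded $\alpha$ when $m<r$, and we show that uniqueness can fail immediately beyond it when $m>r$. For $N=3$, under a condition on $\alpha$ which allows any closed zero set, we prove well--posedness for $p\le\min\{6,\max\{4,3+5/(m-1)\}\}$. Within the Sobolev range $p\le6$ this is the exact threshold for Lipschitz dependence on the data. For power--like sources we reach $p=6$ for every $m$.
\end{abstract}
\maketitle

\section{Introduction and main results}
This paper concerns the problem
\begin{equation}\label{P}
\begin{cases}
u_{tt}-\Delta u+P(x,u_t)=f(x,u)&\text{in }(0,\infty)\times\Omega,\\
u=0&\text{on }(0,\infty)\times\Gamma_0,\\
u_{tt}+\partial_\nu u-\Delta_\Gamma u+Q(x,u_t)=g(x,u)&\text{on }(0,\infty)\times\Gamma_1,\\
u(0)=u_0,\quad u_t(0)=u_1&\text{in }\overline\Omega .
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$, $N\ge3$, is bounded and open, with $C^2$ boundary $\Gamma$. The set $\Gamma_1$ is open in $\Gamma$, $\Gamma_0=\Gamma\setminus\Gamma_1$, and $\overline{\Gamma_0}\cap\overline{\Gamma_1}$ has zero surface measure. Either part may be empty. The condition on $\Gamma_1$ describes a boundary with its own mass and tension; see \cite{V1} for the physical models. We set
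\[
H^0=L^2(\Omega)\times L^2(\Gamma_1),\qquad H^1=\{u\in H^1(\Omega):u_{|\Gamma}\in H^1(\Gamma),\ u_{|\Gamma_0}=0\},
\]
$\cH=H^1\times H^0$ and $U=(u,u')$. The Sobolev exponents are $r=2N/(N-2)$ and $r_\Gamma=2(N-1)/(N-3)$, with $r_\Gamma=\infty$ if $N=3$. We always make the structural assumptions of \cite[Theorem 3.1]{V1}.
\begin{itemize}
\item[(PQ)] $P$ and $Q$ are Carath\'eodory functions, nondecreasing in the second variable. For some $m>1$, $0\le\alpha\in L^\infty(\Omega)$ and $c,C>0$,
\[
P(x,v)v\ge c\,\alpha(x)|v|^m,\qquad |P(x,v)|\le C\alpha(x)(1+|v|^{m-1}).
\]
The same holds for $Q$, with some $\mu>1$ and $0\le\beta\in L^\infty(\Gamma_1)$.
\item[(FG)] $f$ and $g$ are Carath\'eodory functions, $f(\cdot,0)$ and $g(\cdot,0)$ are bounded, and for some $p\ge2$
\[
|f(x,u)-f(x,v)|\le C|u-v|(1+|u|+|v|)^{p-2}.
\]
The same holds for $g$, with a finite exponent $q\in[2,1+r_\Gamma/2]$.
\end{itemize}

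Vitillaro \cite[Theorems 1.1 and 3.1]{V1} proved that \eqref{P} is locally well--posed in $\cH$ when
\begin{equation}\label{old}
p\le1+r/2,
\end{equation}
that is $p\le4$ if $N=3$. In \cite{V2}, following Bociu and Lasiecka \cite{BL}, he reached $p\le1+r(m-1)/m$, $p<r$, provided $N\le4$, $\alpha$ is bounded below, and $f_{uu}$ satisfies a growth condition.

More is known for the Dirichlet problem with $N=3$. When $\alpha\equiv1$, $2<m\le6$ and $f$ is a dissipative $C^2$ function, Liu, Meng, Han and Zhang \cite{LMHZ} reach $p\le\min\{6,3m-2\}$ by a multiplier of Todorova and Yordanov \cite{TY}; see also \cite{LMZ1,LMZ2}. Without damping, $p=6$ is reached by Strichartz estimates \cite{BLP,BSS}. These also handle a localized damping of linear growth, but a superlinear damping is not an admissible forcing term for them. Thus one method needs the damping to act everywhere, and the other needs it to be weak. We treat dampings which are both superlinear and localized, and we determine how far \eqref{old} can be relaxed.

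Weak solutions are defined in Section \ref{s2}. We call \eqref{P} \emph{well--posed} when the following properties hold.
\begin{itemize}
\item[(i)] Each $U_0\in\cH$ has a unique maximal weak solution. It satisfies $U\in C([0,T_{\max});\cH)$ and the energy identity.
\item[(ii)] If $T_{\max}<\infty$, then $\|U(t)\|_{\cH}\to\infty$ as $t\to T_{\max}$ when $p<r$, and the orbit is not relatively compact in $\cH$ when $p=r$.
\item[(iii)] For $T<T_{\max}(U_0)$, the map from the data to $U\in C([0,T];\cH)$ is defined and Lipschitz near $U_0$.
\item[(iv)] If $p<r$, then for each ball of $\cH$ there is $T>0$ such that this map is defined and Lipschitz on the ball.
\end{itemize}
We introduce the exponent
\[
p^*(m)=\frac r2+\max\Big\{1,\frac{r-1}{m-1}\Big\}
\]
and two further assumptions.
\begin{itemize}
\item[(A)] If $m>2$, there is $\gamma>\frac94(m-2)$ such that $\alpha(x)\le C(\alpha(y)+|x-y|^\gamma)$ for almost all $x,y\in\Omega$.
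\item[(F)] For $|u|\ge1$ the function $f(x,\cdot)$ is $C^2$ and $|f_{uu}(x,u)|\le C|u|^3$.
\end{itemize}
Assumption (A) holds when $\alpha$ is bounded below, when $\alpha\equiv0$, and when $\alpha$ is comparable to $\operatorname{dist}(x,K)^\gamma$ for an arbitrary closed set $K$.

\begin{thm}[\bf Well--posedness in three dimensions]\label{t1}
Let $N=3$ and let (A) hold. Then \eqref{P} is well--posed in each of the following cases:
\begin{itemize}
\item[(a)] $p\le\min\{6,p^*(m)\}$, that is
\[
p\le6\ \text{ if }m\le\tfrac83,\qquad p\le3+\tfrac5{m-1}\ \text{ if }\tfrac83\le m\le6,\qquad p\le4\ \text{ if }m\ge6;
\]
\item[(b)] $p\le6$ and (F) holds.
\end{itemize}
\end{thm}

In particular, sums of powers are covered up to the quintic one, with either sign, for all $m$, $\mu$, $q$ and $\beta$. The next result adds no assumption to (PQ) and (FG).

\begin{thm}[\bf Arbitrary localization]\label{t2}
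Let $N\ge3$ and $m<r$, and put $N_*=N-\frac{3N}5\big(\frac1{\max\{2,m\}}-\frac1r\big)$. Then \eqref{P} is well--posed for
\[
p<p_0:=2+\frac{2N_*}{N(N_*-2)}.
\]
One has $p_0>1+r/2$. If $N=3$ and $2\le m<6$, then $p_0=48(m-1)/(13m-18)$.
\end{thm}

In the two optimality results $N\ge3$, $\Omega$ is the unit ball, $\Gamma_1=\emptyset$ and $\alpha\equiv1$, so (A) holds.

\begin{thm}[\bf Non--uniqueness]\label{t3}
If $m>r$ and $p>1+r/2$, there are $P$ and $f$ satisfying (PQ) and (FG) for which \eqref{P} has two different weak solutions with the same data.
\end{thm}

\begin{thm}[\bf Optimality of $p^*$]\label{t4}
If $m>2+2/N$ and $p>p^*(m)$, there are $P$ and $f$ satisfying (PQ) and (FG) with the following property. There are no $C,T,\rho>0$ such that $\|U(t)-V(t)\|_{\cH}\le C\|U(0)-V(0)\|_{\cH}$ for all $t\le T$ and all weak solutions on $[0,t]$ with data of norm less than $\rho$.
\end{thm}

\begin{rem}
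Under (PQ) and (FG) alone, therefore, well--posedness extends beyond \eqref{old} if and only if $m<r$. For $N=3$ and $p\le6$ the range in Theorem \ref{t1}(a) is exact. Moreover the hypothesis on $f_{uu}$ in the uniqueness theory of \cite{V2} cannot simply be dropped.
\end{rem}

\begin{rem}
Some questions remain open. We need $\Gamma\in C^2$, while $C^1$ is enough in \cite{V1}, and we do not enlarge the range of $q$ when $N\ge4$. We do not claim that $p_0$ is optimal. For $m\le r$ and $p>p^*(m)$ we disprove Lipschitz dependence but not uniqueness. The nonlinearities in Theorems \ref{t3} and \ref{t4} depend on $x$, as \cite[Theorem 3.1]{V1} allows.
\end{rem}

The positive results rest on a Strichartz estimate in which the forcing term enters only through its product with the solution, so that the dissipation controls it. We use the angular Whitney decomposition of \cite{TVV} and an interaction functional in the spirit of \cite{PV}. Reflection across the boundary, and the balance between a gain from the angle $\theta$ and a loss from about $1/\theta$ time intervals, come from \cite{SS,BSS,KST}. The integration by parts in time in case (b) is the device of \cite{BL}. Theorem \ref{t3} uses parametric resonance at a sequence of scales, an idea familiar from linear counterexamples such as \cite{CJS}. In our construction the damping itself supplies the walls of the resonating cavities.

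Section \ref{s2} collects preliminaries. Sections \ref{s3} and \ref{s4} contain the space--time estimates. Theorems \ref{t1}--\ref{t2} are proved in Section \ref{s5}, and Theorems \ref{t3}--\ref{t4} in Section \ref{s6}.

\section{Background and preliminary results}\label{s2}
\subsection{Notation}
From now on $m$ and $\mu$ stand for $\max\{2,m\}$ and $\max\{2,\mu\}$. The upper bounds in (PQ) remain true, and the lower bounds matter only for exponents larger than $2$. We put $a=\alpha^{1/m}$ and $m'=m/(m-1)$. In $L^jL^k$ the first exponent refers to time. We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $K_d(x)=d^{-N}\langle x/d\rangle^{-n}$, where $n$ is as large as needed and may change from line to line. Finally
\[
|U|^2=\|u'\|_{H^0}^2+\|\nabla u\|_2^2+\|\nabla_\Gamma u\|_{L^2(\Gamma_1)}^2,\qquad\|U\|_{\cH}^2=|U|^2+\|u\|_{H^0}^2 .
\]

\subsection{Weak solutions}
Let $\cF=L^1L^2+aL^{m'}L^{m'}$ on $(0,T)\times\Omega$. The norm of $\xi\in\cF$ is the infimum of $\|F\|_{L^1L^2}+\|G\|_{L^{m'}L^{m'}}$ over all decompositions $\xi=F+aG$. This is the class of forcing terms for which \cite{V1} defines weak solutions. A \emph{weak solution} on $[0,T]$ is a function with
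\begin{equation}\label{reg}
U\in L^\infty(0,T;\cH),\quad au_t\in L^m((0,T)\times\Omega),\quad\beta^{1/\mu}u_t\in L^\mu((0,T)\times\Gamma_1)
\end{equation}
and $f(\cdot,u)\in\cF$, which takes the initial data and satisfies the distribution identity of \cite[Definition 3.1]{V1}. Under \eqref{old} the condition on $f(\cdot,u)$ is automatic. By (PQ), $P(\cdot,u_t)\in\cF$. We use two results of \cite{V1}.
\begin{itemize}
\item[(V1)] (Lemma 2.2.) Let $u$ satisfy \eqref{reg} and solve the linear problem with interior forcing $\xi\in\cF$ and with boundary forcing $\eta$ in the analogous space on $\Gamma_1$. Then $U\in C([0,T];\cH)$ and $\frac12|U|^2\big|_s^t=\int_s^t\big(\int_\Omega\xi u_t+\int_{\Gamma_1}\eta u_t\big)$. This applies to weak solutions and to their differences.
\item[(V2)] (Theorems 3.1 and 3.2.) Under \eqref{old}, properties (i) and (ii) hold and solutions depend continuously on the data. Solutions are global if $f$ and $g$ are globally Lipschitz in $u$.
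\end{itemize}

\subsection{Angular localization}
Let $\lambda\ge1$, $\lambda^{-1/3}\le\theta\le1$ and $d=1/(\lambda\theta)$. A \emph{$\theta$--family} is a family of Fourier multipliers $\pi_\omega$ on $\R^N$, labelled by unit vectors $\omega$ of which $O(1)$ lie in any cap of radius $\theta$. The symbol $\pi_\omega(\xi)$ is supported where $|\xi|\approx\lambda$ and $|\xi/|\xi|-\omega|\lesssim\theta$, and $|(\omega\cdot\nabla)^j\nabla^k\pi_\omega|\lesssim\lambda^{-j}d^{k}$. The kernels satisfy
\begin{equation}\label{ker}
|\check\pi_\omega(z)|\lesssim\theta^{-1}d^{-N}(1+\lambda|z\cdot\omega|+|z|/d)^{-n}.
\end{equation}
A weight $W>0$ is \emph{tempered} if $W(x)\lesssim W(y)\langle(x-y)/d\rangle^{C}$. For such $W$ and for Lipschitz $b$,
\begin{equation}\label{orth}
\sum_\omega\|W\pi_\omega h\|_2^2\lesssim\|Wh\|_2^2,\qquad\sum_\omega\|[\pi_\omega,b]h\|_2^2\lesssim d^2\|\nabla b\|_\infty^2\|h\|_2^2 .
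\end{equation}
Indeed, the $\ell^2$--valued symbol $(\pi_\omega)$ has derivatives of order $k$ bounded by $Cd^k$. So the operator has norm $O(\langle j\rangle^{-n})$ between cubes of side $d$ at distance $jd$. Schur's test gives both bounds, after subtracting from $b$ its value at the centre of one of the two cubes.

Let $\sg=(\sg^{ij}(x))$ be a Lipschitz symmetric matrix with $|\sg-I|\le1/2$. Let $\Lambda$ be the operator with symbol $|\xi|_{\sg(x)}\chi(|\xi|/\lambda)$, where $|\xi|_\sg^2=\sg^{ij}\xi_i\xi_j$, $\chi\in C_c^\infty(0,\infty)$ and $\chi=1$ on $[1/64,64]$. Fourier series in $\xi$ write $\Lambda$ as a rapidly convergent sum $\lambda\sum b_j(x)p_j(D/\lambda)$, with $b_j$ Lipschitz and $p_j\in C_c^\infty$. Since $[p_j(D/\lambda),b_k]=O(1/\lambda)$ on $L^2$, adjoints and products of such operators are given by their symbols up to a relative error $O(1/\lambda)$. In particular, using \eqref{orth},
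\begin{equation}\label{calc}
\|\Lambda-\Lambda^*\|_{L^2\to L^2}\lesssim1,\qquad\sum_\omega\|[\pi_\omega,\Lambda]h\|_2^2\lesssim\theta^{-2}\|h\|_2^2 .
\end{equation}

\section{A bilinear estimate}\label{s3}
We put $\kappa=\frac12+\frac3{10}(N-1)$, so $\kappa>1$.

\begin{lem}\label{bil}
Let $v\in H^1(\R;L^2(\R^N))$ have spatial spectrum in $\lambda/32\le|\xi|\le32\lambda$, and put $H=v_t-i\Lambda v$. Suppose that $\|v\|_{L^2L^2}^2\le B$ and that, for every $\theta$--family with $\lambda^{-1/3}\le\theta\le1$,
\begin{equation}\label{bud}
\int_\R\Big\|\Big(\int|\pi_\omega H|\,|\pi_\omega v|\,dx\Big)_\omega\Big\|_{\ell^{5/4}}dt\lesssim\theta^{-\kappa}B .
\end{equation}
Then $E:=\|v\|_{L^\infty L^2}^2\lesssim B$ and $\|v\|_{L^4L^{10}}\lesssim\lambda^{2N/5-1/4}(EB)^{1/4}$.
\end{lem}

\begin{proof}
Replace $v$ by $\lambda^{-N/2}v(t/\lambda,x/\lambda)$. The frequency is now $1$, $|\nabla\sg|\lesssim1/\lambda$, $\|v\|^2_{L^2L^2}\le\lambda B$, and \eqref{bud} is unchanged. We must show that $\|v^2\|_{L^2L^5}^2\lesssim EB$.

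\textbf{Step 1: time intervals.} Fix a $\theta$--family and put $v_\omega=\pi_\omega v$ and
\[
b_\omega(t)=\int|\pi_\omega H||v_\omega|+\|[\pi_\omega,\Lambda]v\|_2\|v_\omega\|_2+(\lambda\theta)^{-1}\|v_\omega\|_2^2 .
\]
By \eqref{calc} and \eqref{bud}, $\big|\frac d{dt}\|v_\omega\|_2^2\big|\lesssim b_\omega$ and $\int\|b\|_{\ell^{5/4}}\lesssim\theta^{-\kappa}B$. Taking $\theta=1$ gives $E\lesssim B$. Divide $\R$ into $O(\theta^{-\kappa}B/E)$ intervals $I$ with $\int_I\|b\|_{\ell^{5/4}}\le E$. On each of them
\begin{equation}\label{Bo}
B_\omega:=\sup_I\|v_\omega\|_2^2+\int_Ib_\omega\quad\text{satisfies}\quad\|(B_\omega)\|_{\ell^{5/4}}\lesssim E .
\end{equation}

\textbf{Step 2: transport.} Let $c_\omega(x)=\sg(x)\omega/|\omega|_{\sg(x)}$. Let $\Psi$ be real, with $|\Psi|\lesssim1$ and $|\nabla\Psi|+\theta^{-1}|\nabla^2\Psi|\lesssim W$ for a tempered $W$. We claim that
\begin{equation}\label{tr}
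\frac d{dt}\int\Psi|v_\omega|^2=-\int c_\omega\cdot\nabla\Psi\,|v_\omega|^2+O\Big(\theta\int W|v_\omega|^2+b_\omega\Big).
\end{equation}
The left side is $\langle i[\Psi,\Lambda]v_\omega,v_\omega\rangle+O(b_\omega)$. Expand $\Psi(x)-\Psi(y)$ to first order in the kernel of the commutator. By Schur's test the remainder contributes $O(\theta\int W|v_\omega|^2)$. The main term is $-\nabla\Psi\cdot(\nabla_\xi|\xi|_\sg)(x,D)v_\omega$. On the spectrum of $v_\omega$, the symbol $\nabla_\xi|\xi|_{\sg(x)}-c_\omega(x)$ is $\theta$ times a symbol obeying the bounds of a $\theta$--family, uniformly in $x$. So \eqref{ker} and Schur's test give \eqref{tr}.

\textbf{Step 3: separated directions.} We claim that, for a large constant $L$,
\begin{equation}\label{L2}
\|v_\omega v_{\omega'}\|_{L^2(I\times\R^N)}^2\lesssim\theta^{N-3}B_\omega B_{\omega'}
\end{equation}
whenever $|\omega-\omega'|\ge L\theta/4$. Let $e=(\omega-\omega')/|\omega-\omega'|$. If $\phi$ is the $\sg(x)$--angle between $\omega$ and $\omega'$, then
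\[
(c_\omega(x)-c_{\omega'}(x))\cdot(\omega-\omega')=(|\omega|_\sg+|\omega'|_\sg)(1-\cos\phi)\gtrsim|\omega-\omega'|^2 .
\]
Hence $(c_\omega(x)-c_{\omega'}(y))\cdot e\ge(cL-C)\theta$ for $|x-y|\le2\lambda\theta$. Take $0\le\chi_0\in C_c^\infty(\{|z|<2\})$ with $\chi_0=1$ for $|z|\le1$, and put
\[
\Psi(z)=\arctan(\theta e\cdot z)\chi_0\Big(\frac z{\lambda\theta}\Big),\qquad W_0(z)=\theta\langle\theta e\cdot z\rangle^{-2}\chi_0\Big(\frac z{\lambda\theta}\Big).
\]
Then $\nabla\Psi=W_0e+O(1/(\lambda\theta))$, and the tempered weight $W=W_0+1/(\lambda\theta^2)$ is admissible in Step 2. Differentiate $\iint\Psi(x-y)|v_\omega(x)|^2|v_{\omega'}(y)|^2$, using \eqref{tr} in each variable. For large $L$ the errors containing $\theta W_0$ are absorbed, and we get
\[
\theta\int_I\iint W_0(x-y)|v_\omega(x)|^2|v_{\omega'}(y)|^2\lesssim B_\omega B_{\omega'} .
\]
By \eqref{ker} for a slightly wider family, $|v_{\omega'}(x)|^2\lesssim\theta^{N-1}\int\langle\theta(x-y)\rangle^{-n}|v_{\omega'}(y)|^2dy$. Since $\theta^2\langle\theta z\rangle^{-n}\lesssim\theta W_0(z)+1/\lambda$, we obtain \eqref{L2}.

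If $\theta\approx\lambda^{-1/3}$, then \eqref{L2} holds for all pairs. Indeed, Bernstein's inequality bounds its left side by $C\theta^{N-1}\lambda\theta B_\omega B_{\omega'}$.

\textbf{Step 4: summation.} For dyadic $\theta\in[\lambda^{-1/3},1]$ choose a $\theta$--family whose sum is $1$ on the spectrum of $v$, and let $\mathcal Q_\theta=\sum_{|\omega-\omega'|\le L\theta}v_\omega v_{\omega'}$. Then $\mathcal Q_1=v^2$. The nonzero products of a multiplier of level $\theta$ and one of level $\theta/2$ form a new $\theta$--family. In terms of it, $\mathcal Q_\theta-\mathcal Q_{\theta/2}$ is a sum of terms $\pm v_\omega v_{\omega'}$ with $L\theta/4\le|\omega-\omega'|\le2L\theta$. So $v^2=\sum_\theta\Sigma_\theta$, where $\Sigma_\theta$ is this difference, or $\mathcal Q_\theta$ itself for the smallest $\theta$.

All terms of $\Sigma_\theta$ satisfy \eqref{L2}, and each $\omega$ occurs $O(1)$ times. The spectra of the terms lie in boundedly overlapping sectors of measure $O(\theta^{N-1})$. By interpolation between $L^2$ and $L^\infty$, $\|\Sigma_\theta\|_5$ is bounded by the $\ell^{5/4}$ sum of the $L^5$ norms of its terms. Bernstein's and Minkowski's inequalities, \eqref{Bo} and \eqref{L2} then give
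\[
\|\Sigma_\theta\|_{L^2(I;L^5)}^2\lesssim\theta^{N-3+3(N-1)/5}E^2 .
\]
Since $N-3+\frac35(N-1)-\kappa\ge\frac1{10}$, the sum over the intervals is $O(\theta^{1/10}EB)$. Its square root is summable in $\theta$.
\end{proof}

\section{Space--time estimates for weak solutions}\label{s4}
We put
\[
\Theta(x,s)=\min\big\{|s|^4,\ a(x)^{-m'}|s|^{(m+4)/(m-1)}\big\},
\]
with $\Theta=|s|^4$ where $a=0$.

\begin{prop}\label{st}
Let $u$ be a weak solution on $[0,T]$, $T\le1$, for which the norms in \eqref{reg} and $\|f(\cdot,u)\|_\cF$ are at most $R$. With constants independent of $T$ and $f$:
\begin{itemize}
\item[(a)] if $N=3$ and (A) holds, then $\|\Theta(\cdot,u)\|_{L^1L^3}\le C(R)$;
\item[(b)] if $m<r$ and $2\le k<2N_*/(N_*-2)$, then $\|u\|_{L^4L^k}\le C(R,k)$.
\end{itemize}
\end{prop}

\begin{proof}
Constants may depend on $R$.

\textbf{Step 1: reflection.} By (V2) with $f=g=0$, used forward from $T$ and, after time reversal, backward from $0$, we extend $u$ to $[-1,2]$. The bounds \eqref{reg} persist, and $u_{tt}-\Delta u$ is bounded in $\cF$. We multiply $u$ by a cutoff $\chi(t)$ equal to $1$ on $[0,1]$, and by a partition of unity in $x$.

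Near a boundary point let $X(x')$ parametrize $\Gamma$, let $\mathsf n(x')$ be the inner unit normal, and let $\rho_\eps$ be a mollifier. We use the coordinates $X(x')+x_N(\rho_{x_N}*\mathsf n)(x')$. They are $C^{1,1}$ because $\mathsf n$ is $C^1$. Up to a bounded first order term, $\Delta$ becomes $\partial_i\sg^{ij}\partial_j$, where $\sg$ is Lipschitz and $\sg^{iN}=\delta^{iN}$ on $x_N=0$. On a small chart we may assume $|\sg-I|\le1/2$. We extend $\sg$ to $\R^N$ with these properties and invariant under reflection in $x_N=0$. Interior charts are simply translated into $x_N>0$.

Let $\su$ be the odd extension of the localized function, let $\psi$ be its trace from above, and extend $a$ evenly. Then $\nabla\su=V+2\psi\delta_0e_N$, where $V$ is a function and $\delta_0=\delta(x_N)$. Testing with odd functions shows that
\begin{equation}\label{refl}
\su_{tt}-\partial_i(\sg^{ij}V_j)=F+aG\quad\text{in }\R^{1+N}.
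\end{equation}
The functions $\su,F,G$ have compact support. Moreover $\su_t$, $V$, $\psi_t$, $\nabla\psi$ are bounded in $L^\infty L^2$, $F$ in $L^1L^2$, and $G$ in $L^{m'}L^{m'}$. If $m=2$ we take $G=0$. Writing $u=u(0)+\int_0^tu_t$, we also have
\begin{equation}\label{split}
\su_t=\su_1+\chi'(t)\su_2(x),\qquad\|a\su_1\|_{L^mL^m}+\|\su_2\|_2\lesssim1 .
\end{equation}

\textbf{Step 2: frequencies near the light cone.} For dyadic $\lambda\ge1$ let $S_\lambda$ be the Littlewood--Paley projection to time frequencies $\lambda/2\le|\tau|\le2\lambda$. Let $R_\lambda$ be a radial spatial multiplier equal to $1$ for $\lambda/8\le|\xi|\le8\lambda$ and supported in $\lambda/16\le|\xi|\le16\lambda$. Let $R'_\lambda$ be a similar multiplier, equal to $1$ on the support of $R_\lambda$ and supported in $\lambda/32\le|\xi|\le32\lambda$. Put $w=w_\lambda=S_\lambda R_\lambda\su$ and
\begin{gather*}
z_\lambda=|S_\lambda\su_t|+\lambda|S_\lambda\su|,\qquad\varphi_\lambda=\|R_\lambda F\|_{L^1L^2},\\
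\eps_\lambda=\|z_\lambda\|_{L^2L^2}+\|S_\lambda V\|_{L^2L^2}+\lambda\|S_\lambda\psi\|_{L^2L^2}.
\end{gather*}
By Plancherel's theorem and Minkowski's inequality, $\sum(\eps_\lambda^2+\varphi_\lambda^2)\lesssim1$. The operators $\partial_i[R_\lambda,\sg^{ij}]$ are bounded on $L^2$, and $\sg^{iN}-\delta^{iN}=O(|x_N|)$. Hence
\begin{equation}\label{eqw}
w_{tt}-\partial_i(\sg^{ij}\partial_jw)=H_1+H_2+H_3+H_4,
\end{equation}
where
\begin{gather*}
H_1=R_\lambda(aS_\lambda G),\qquad H_2=-2\partial_NR_\lambda(S_\lambda\psi\,\delta_0),\\
\|H_3\|_{L^1L^2}\lesssim\varphi_\lambda,\qquad\|H_4\|_{L^2L^2}\lesssim\eps_\lambda .
\end{gather*}
Let $v=w_t+iR'_\lambda\Lambda w$. By the calculus of Section \ref{s2}, $v_t-i\Lambda v$ has the same form as the right side of \eqref{eqw}. Also $w_t=\operatorname{Re}v$ and $|v|\lesssim K_{1/\lambda}*z_\lambda$, so $E=\|v\|^2_{L^\infty L^2}\lesssim1$. By the localization in $\tau$, every $L^jL^k$ norm of $\lambda w$ is controlled by that of $v$.

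We now check \eqref{bud}. By \eqref{orth}, the terms $H_3$ and $H_4$ contribute at most $C(\varphi_\lambda E^{1/2}+\eps_\lambda^2)$.

\textbf{Step 3: the damping.} By \eqref{ker} and the Cauchy--Schwarz inequality,
\[
\int|\check\pi_\omega(x-y)||v_\omega(x)|\,dx\lesssim\theta^{-1/2}(K_d*|v_\omega|^2)^{1/2}(y).
\]
We sum in $\ell^2$ by \eqref{orth}, and pass to $\ell^{5/4}$ at the cost of $\theta^{-3(N-1)/10}$. So $H_1$ contributes at most $C\theta^{-\kappa}\mathsf q_\lambda$, where
\[
\mathsf q_\lambda=\sup_{\lambda^{-1}\le d\le\lambda^{-2/3}}\iint a|S_\lambda G|\,\big(K_d*(K_{1/\lambda}*z_\lambda)^2\big)^{1/2}.
\]
Since $\|z_\lambda\|_{L^mL^2}\lesssim1$, H\"older's and Young's inequalities give
\begin{equation}\label{q1}
\mathsf q_\lambda\lesssim\lambda^{N(1/2-1/m)} .
\end{equation}
We claim that in case (a)
\begin{equation}\label{q2}
\textstyle\sum_\lambda\mathsf q_\lambda\lesssim1 .
\end{equation}
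The term $\chi'\su_2$ in \eqref{split} contributes $O(\lambda^{-n})$, so we may assume that $z_\lambda$ is built from $\su_1$. By (A), $a(y)\lesssim a(x)+|x-y|^{\gamma/m}$ on the chart, whence
\[
a\big(K_d*(K_{1/\lambda}*z_\lambda)^2\big)^{1/2}\lesssim\big(K_d*(az_\lambda)^2\big)^{1/2}+d^{\gamma/m}\big(K_d*(K_{1/\lambda}*z_\lambda)^2\big)^{1/2}.
\]
The last term contributes $O(\lambda^{3/2-3/m-2\gamma/(3m)})$, which is summable because $\gamma>\frac94(m-2)$. For the first term, and for any choice of $d=d_\lambda$, duality and the maximal theorem give
\[
\Big\|\sum K_{d_\lambda}*(az_\lambda)^2\Big\|_{L^{m/2}L^{m/2}}\lesssim\Big\|\sum(az_\lambda)^2\Big\|_{L^{m/2}L^{m/2}}\lesssim\|a\su_1\|^2_{L^mL^m}.
\]
The last step is the Littlewood--Paley inequality in $t$, which applies because $a$ does not depend on $t$. The same inequality bounds $(\sum|S_\lambda G|^2)^{1/2}$ in $L^{m'}L^{m'}$, and \eqref{q2} follows.

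\textbf{Step 4: the boundary term.} Norms without a subscript are those of $L^2L^2$. Let $W=(1+|x_N|/d)^{-1}$ and $Y=d^{-1/2}\|W\partial_Nw\|$. As $w$ is odd, Hardy's inequality gives
\begin{equation}\label{hardy}
d^{-1}\|W^2w\|\le\tfrac23\|W\partial_Nw\| .
\end{equation}
Let $\phi(x_N)$ be odd with $\phi'=W^2/d$, and multiply \eqref{eqw} by $\mathcal Mw=\phi\partial_Nw+\frac12\phi'w$. The time derivatives drop out, since $\mathcal M$ is skew--symmetric. Using $|\phi|\le1$ and $\sg^{iN}-\delta^{iN}=O(|x_N|)$, the left side becomes
\[
\iint\phi'|\partial_Nw|^2-\frac14\iint\phi'''w^2+O(\eps_\lambda^2)\ \ge\ \frac13Y^2-C\eps_\lambda^2 .
\]
Here we used $\phi'''=6W^4/d^3$ for $x_N\ne0$, and \eqref{hardy}.

On the right side $H_1$ gives $O(\mathsf q_\lambda)$, since $|\mathcal Mw|\lesssim K_{1/\lambda}*z_\lambda$. Next, $\|\langle\lambda x_N\rangle^2H_2\|\lesssim\lambda^{1/2}\eps_\lambda$. From $|\phi|\le|x_N|/d$ and \eqref{hardy} at scale $1/\lambda$ we get $\|\langle\lambda x_N\rangle^{-2}\mathcal Mw\|\lesssim\theta d^{1/2}Y$. So $H_2$ gives $O(\eps_\lambda Y)$. Therefore
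\begin{equation}\label{Y}
Y^2\lesssim\eps_\lambda^2+\mathsf q_\lambda+\varphi_\lambda E^{1/2}.
\end{equation}

Put $\sigma_\omega=\theta+|\omega_N|$. The symbols $\xi_N\pi_\omega/(\lambda\sigma_\omega)$ form a $\theta$--family. So do the symbols $\lambda\sigma_\omega\pi_\omega/\xi_N$ with $|\omega_N|\ge C\theta$. By \eqref{orth} and \eqref{hardy},
\begin{gather*}
\sum\sigma_\omega^{-2}\|W^{-2}\pi_\omega H_2\|^2\lesssim\lambda\eps_\lambda^2,\\
\sum\sigma_\omega^2\|W^2v_\omega\|^2\lesssim\theta^2\|W^2v\|^2+\lambda^{-2}\|W^2\partial_Nv\|^2\lesssim dY^2+\lambda^{-2}\eps_\lambda^2 .
\end{gather*}
Thus $H_2$ contributes at most $C\theta^{-1/2}\eps_\lambda(Y+\eps_\lambda)$ to \eqref{bud}.

By \eqref{Y}, Lemma \ref{bil} applies with $B=C(\eps_\lambda^2+\mathsf q_\lambda+\varphi_\lambda E^{1/2})$. Since $E\lesssim B$ and $E\lesssim1$, we conclude that
\begin{equation}\label{hyp}
\|w_\lambda\|_{L^4L^{10}}\lesssim\lambda^{2N/5-5/4}(\eps_\lambda^2+\mathsf q_\lambda+\varphi_\lambda^2)^{1/4}.
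\end{equation}

\textbf{Step 5: frequencies away from the cone.} Up to a bounded function, $\su-\sum w_\lambda$ is a dyadic sum of pieces $e_\lambda=\Pi_\lambda\su$. Here $\Pi_\lambda$ is a smooth space--time multiplier supported where $|(\tau,\xi)|\approx\lambda$ and where $|\tau|\ge4|\xi|$ or $|\xi|\ge4|\tau|$. On this set $\big||\xi|_\sg^2-\tau^2\big|\approx\lambda^2$. For fixed $x_0$, equation \eqref{refl} reads
\[
\su_{tt}-\sg^{ij}(x_0)\partial_{ij}\su=F+aG+\partial_i\big((\sg^{ij}-\sg^{ij}(x_0))V_j\big)-2\sg^{iN}(x_0)\partial_i(\psi\delta_0).
\]
We apply $\Pi_\lambda/(|\xi|^2_{\sg(x_0)}-\tau^2)$ and evaluate at $x_0$. Alternatively, we express $e_\lambda$ through $\nabla_{t,x}\su$. With $\mathcal K_\lambda=\lambda^{N+1}\langle\lambda(t,x)\rangle^{-n}$, the two bounds give $|e_\lambda|\lesssim e^1_\lambda+e^2_\lambda+e^3_\lambda$, where
\begin{gather*}
e_\lambda^1=\lambda^{-1}\mathcal K_\lambda*(|\psi|\delta_0),\qquad e_\lambda^2=\lambda^{-2}\mathcal K_\lambda*(|F|+|V|),\\
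e_\lambda^3=\min\big\{\lambda^{-2}\mathcal K_\lambda*|aG|,\ \lambda^{-1}\mathcal K_\lambda*(|\su_t|+|V|)\big\}.
\end{gather*}
For finite $k\le r_\Gamma$ we have $\|e_\lambda^1\|_{L^\infty L^k}\lesssim\lambda^{-1/k}$. So $\sum e_\lambda^1$ is harmless in both cases.

\textbf{Step 6: proof of (a).} By \eqref{q2} and \eqref{hyp}, $\sum w_\lambda$ is bounded in $L^4B^{1/20}_{10,4}\subset L^4L^{12}$.

Next, $\sum\lambda^{-2}\mathcal K_\lambda\lesssim(|t|+|x|)^{-2}$. For $j$ near $2$, spatial convolution with this kernel maps $L^j$ to $L^{12}$ with norm $C|t|^{5/4-3/j}$. By Marcinkiewicz interpolation it maps $L^2$ to $L^4L^{12}$. Minkowski's inequality then bounds $\sum e_\lambda^2$ in $L^4L^{12}$.

By (A), on the chart,
\[
e_\lambda^3\lesssim\lambda^{-2-\gamma/m}\mathcal K_\lambda*|G|+\min\{a\lambda^{-2}\mathcal K_\lambda*|G|,\ \lambda^{1/2}\}.
\]
The first term has $L^4L^{12}$ norm $O(\lambda^{3/2-(4+\gamma)/m})$, which is summable. Let $z$ be the spatial Riesz potential of order $2/m'$ of the maximal function in time of $G$. Then $z$ is bounded in $L^{m'}L^{3m'}$, and $\mathcal K_\lambda*|G|\lesssim\lambda^{2/m'}z$. Summing as in Hedberg's inequality \cite{He},
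\[
\sum\min\{\lambda^{-2/m}az,\ \lambda^{1/2}\}\lesssim(az)^{m/(m+4)} .
\]
Thus $|\su|\lesssim h+(az)^{m/(m+4)}$ with $h$ bounded in $L^4L^{12}$. Hence $\Theta(\cdot,\su)\lesssim h^4+z^{m'}$, which is bounded in $L^1L^3$.

\textbf{Step 7: proof of (b).} Put $\delta=N(1/m-1/r)\in(0,1]$ and $s=1/2-1/k$. Then $N_*=N-3\delta/5$ and $s<1/N_*\le5/12$. By \eqref{q1}, \eqref{hyp} and Bernstein's inequality, $\|w_\lambda\|_{L^4L^{12}}\lesssim\lambda^{5N/12-1-\delta/4}$. Interpolation with $\|w_\lambda\|_{L^4L^2}\lesssim\lambda^{-1}$ gives $\|w_\lambda\|_{L^4L^k}\lesssim\lambda^{N_*s-1}$, which is summable.

By Young's inequality, $\|e_\lambda^2\|_{L^4L^k}\lesssim\lambda^{Ns-5/4}$, $\|e_\lambda^3\|_{L^{m'}L^k}\lesssim\lambda^{Ns-1-\delta}$ and $\|e_\lambda^3\|_{L^\infty L^k}\lesssim\lambda^{Ns-1}$. So both pieces are $O(\lambda^{Ns-1-\delta/4})=O(\lambda^{N_*s-1})$ in $L^4L^k$.
\end{proof}

\section{Well--posedness: proofs}\label{s5}
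Fix a smooth odd function $\mathsf t$ with $\mathsf t(s)=s$ on $[-1,1]$, $0\le\mathsf t'\le1$, and $\mathsf t'=0$ outside $[-2,2]$. Put $f_n(x,s)=f(x,n\mathsf t(s/n))$ and $f_\infty=f$. For finite $n$ the function $f_n$ is bounded and globally Lipschitz. All the $f_n$ satisfy (FG), and (F) when it is assumed, with uniform constants.

Let $\mathcal S(u)$ be the sum of the norms in \eqref{reg} and of one more term. For Theorem \ref{t1} this term is $\|\Theta(\cdot,u)\|_{L^1L^3}$. For Theorem \ref{t2} it is $\||u|^{p_1-2}\|_{L^1L^N}$, where $p<p_1<p_0$; note that $p_0\le r$. Proposition \ref{st} bounds $\mathcal S(u)$ for weak solutions. We also put $\delta_M(u)=\|u1_{|u|>M}\|_{L^\infty L^r}$.

\begin{lem}\label{src}
Let $T\le1$, $n\le\infty$, and let $U,V\in C([0,T];\cH)$ satisfy $\mathcal S(u),\mathcal S(v)\le R$. Given $\eps>0$, there are $M_0,\delta>0$, depending only on $R$ and $\eps$, with the following property. Let $M\ge M_0$, and if $p=r$ suppose that $\delta_M(u),\delta_M(v)\le\delta$. Then
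\begin{equation}\label{f1}
\|f_n(\cdot,u)\|_\cF\le CM^{p-1}T+\eps .
\end{equation}
Moreover, with $w=u-v$, $W=U-V$, and some $\mathsf k\ge0$ with $\|\mathsf k\|_{L^1}\le C(R,M)$,
\begin{equation}\label{f2}
\Big|\int_0^t\!\!\int_\Omega(f_n(u)-f_n(v))w_t\Big|\le\eps\big(\|W(t)\|_\cH^2+\|W(0)\|_\cH^2\big)+\int_0^t\mathsf k\|W\|_\cH^2 .
\end{equation}
\end{lem}

\begin{proof}
For Theorem \ref{t2}, $\||u|^{p-1}1_{|u|>M}\|_{L^1L^2}\le C(R)M^{p-p_1}$. For Theorem \ref{t1} we use $|s|^5\le\Theta|s|+a\Theta^{1/m'}|s|^{4/m'}$. By H\"older's inequality,
\[
\||u|^{p-1}1_{|u|>M}\|_\cF\le C(R)M^{p-6}\big(\delta_M(u)+\delta_M(u)^{4/m'}\big).
\]
This proves \eqref{f1}.

Let $y=\max\{|u|,|v|\}$. In Theorem \ref{t1}(a) we have $y^{p-2}\lesssim1+y^2+\Theta(\cdot,y)$. So there, as in Theorem \ref{t2}, $y^{p-2}$ is bounded in $L^1L^N$, and \eqref{f2} follows from H\"older's inequality.

There remains Theorem \ref{t1}(b) with $m>8/3$. Let $\chi_1$ be smooth, with $\chi_1=0$ on $[0,1]$ and $\chi_1=1$ on $[2,\infty)$, and put
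\[
\chi(x,s)=\chi_1(|s|/M)\,\chi_1\big(a(x)|s|^{3-8/m}\big).
\]
Where $\chi\ne1$ we have $|s|^4\lesssim M^4+\Theta$. Where $\chi\neq0$ we have $|s|^3=a\Theta^{1/m'}|s|^{2-4/m}$. Write $f_n(u)-f_n(v)=(A_1+A_2)w$, where
\[
A_2=\int_0^1(\chi\,\partial_sf_n)(x,v+\sigma w)\,d\sigma .
\]
Then $|A_1|\lesssim M^4+\Theta(\cdot,y)$, which is bounded in $L^1L^3$. Also $\|A_2\|_{L^\infty L^{3/2}}\lesssim M^{p-6}\delta_M(y)^4$, which is small. By (F) and $|s\partial_s\chi|\lesssim1$,
\[
|\partial_tA_2|\lesssim\Theta(\cdot,y)^{1/m'}\,y^{2-4/m}\,a(|u_t|+|v_t|).
\]
This is bounded in $L^1L^{3/2}$, because $\frac1{3m'}+\frac16(2-\frac4m)+\frac1m=\frac23$. For almost every $x$ we have $2\int_0^tA_2ww_t=[A_2w^2]_0^t-\int_0^t\partial_tA_2\,w^2$. Integrating in $x$ gives \eqref{f2}.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{t1} and \ref{t2}]
\textbf{Step 1: uniform bounds.} Let $u^n$ be the solution given by (V2) with source $f_n$ and data in a fixed ball of $\cH$. Consider a time interval $[0,t]\subset[0,1]$ on which
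\begin{equation}\label{boot}
\|f_n(u^n)\|_\cF+\|g(u^n)\|_{L^1L^2(\Gamma_1)}\le1 .
\end{equation}
There the energy identity, (PQ), Young's inequality and Proposition \ref{st} give $\mathcal S(u^n)\le R$, where $R$ depends only on the ball. The second term in \eqref{boot} is at most $C(R)t$. If $p<r$, then \eqref{f1} improves the right side of \eqref{boot} to $1/2$ for $t\le T(R)$. By continuity, $u^n$ exists and satisfies \eqref{boot} on $[0,T(R)]$.

Now let $p=r=6$ and fix $U_0$. We claim that for each small $\delta>0$ there are $T_\delta>0$ and a neighbourhood of $U_0$ such that $\|u^n(t)-u_0\|_6\le\delta$, for all $n$, all data in the neighbourhood, and all $t\le T_\delta$ for which \eqref{boot} holds.

Otherwise there are such solutions $u^j$, with data tending to $U_0$, and times $t_j\to0$, for which $\rho_j=u^j(t_j)-u_0$ has $\|\rho_j\|_6=\delta$. Clearly $\rho_j\to0$ in $H^0$. Testing the equation with bounded elements of $H^1$ shows that $U^j(t_j)\rightharpoonup U_0$. The work of the interior source is the increment of its potential, so the energy identity gives
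\[
|U^j(t_j)|^2\le|U_0|^2+C\int_\Omega(1+|u_0|^5+|\rho_j|^5)|\rho_j|+o(1)=|U_0|^2+C\delta^6+o(1).
\]
Hence $\delta^2\lesssim\limsup\|\nabla\rho_j\|_2^2\lesssim\delta^6$, which is false for small $\delta$.

The claim gives $\delta_M(u^n)\le C\delta$ for large $M$. So \eqref{f1} closes the continuity argument again, on a neighbourhood of $U_0$.

\textbf{Step 2: existence.} Fix the data. Along a subsequence, $u^n\to u$ weakly-$*$ in the spaces \eqref{reg}, strongly in $C([0,T];H^0)$, and almost everywhere. By Fatou's lemma, $u$ obeys the bounds of Step 1. By dominated convergence, $f_n(u)\to f(u)$ in $\cF$. Let $\overline P$ and $\overline Q$ be weak limits of $P(u^n_t)$ and $Q(u^n_t)$. Then $u$ solves the linear problem with forcing terms $f(u)-\overline P$ and $g(u)-\overline Q$.

We apply (V1) to $w^n=u^n-u$. Monotonicity and \eqref{f2} give
\[
\|W^n(t)\|_\cH^2\le C|\mathsf r_n(t)|+\int_0^t\mathsf k_n\|W^n\|_\cH^2,
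\]
where $\mathsf k_n$ is bounded in $L^1$ and
\[
\mathsf r_n(t)=\int_0^t\!\!\int_\Omega\big(f_n(u)-f(u)+\overline P-P(u_t)\big)w^n_t+\int_0^t\!\!\int_{\Gamma_1}\big(\overline Q-Q(u_t)\big)w_t^n .
\]
Since $w_t^n\rightharpoonup0$, the equicontinuous functions $\mathsf r_n$ tend to $0$ uniformly. By Gronwall's lemma, $U^n\to U$ in $C([0,T];\cH)$. Hence $\overline P=P(u_t)$ and $\overline Q=Q(u_t)$, and $u$ is a weak solution.

\textbf{Step 3: conclusion.} Any weak solution on a compact interval has $\mathcal S(u)<\infty$. Moreover $\delta_M(u)\to0$ as $M\to\infty$, since $u$ is continuous in $L^r$. So (V1), monotonicity, \eqref{f2} and Gronwall's lemma give $\|U-V\|_{C([0,T];\cH)}\le C\|U(0)-V(0)\|_\cH$ for any two weak solutions. This proves uniqueness. The constant is uniform for the solutions of Step 2.

Thus each $U_0$ has a neighbourhood on which the solution map is defined and Lipschitz for a common time, and any ball is such a neighbourhood if $p<r$. This gives (i) and (iv). Property (ii) follows by continuation. Property (iii) follows by covering the compact set $U([0,T])$ with finitely many such neighbourhoods.
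\end{proof}

\section{Optimality}\label{s6}
Here $|U|$ is a Hilbert norm on $\cH$, and $\Box=\partial_t^2-\Delta$. Both constructions use two devices.

First, given $\widetilde P(x,v)$, continuous and nondecreasing in $v$, we let $P$ be the median of
\begin{equation}\label{med}
4^{-m}|v|^{m-2}v,\qquad\widetilde P(x,v),\qquad4^m|v|^{m-2}v .
\end{equation}
Then (PQ) holds with $\alpha\equiv1$. Also $P=\widetilde P$ whenever, for some $y>0$, both $v/y$ and $\widetilde P/y^{m-1}$ lie in $[1/2,2]$. Where $\widetilde P$ is not specified, it is $|v|^{m-2}v$.

Second, if $u_t(\cdot,x)>0$, the formula
\begin{equation}\label{deff}
f(x,u(t,x))=\Box u+P(x,u_t)
\end{equation}
defines $f(x,\cdot)$ on the range of $u(\cdot,x)$. Its derivative is the time derivative of the right side divided by $u_t$.

We take $\gamma_1<(N-2)/2$ close to $(N-2)/2$, and put $\gamma_2=(\gamma_1+2)/(m-1)$.

\begin{proof}[\bf Proof of Theorem \ref{t3}]
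Since $m>r$ and $p>1+r/2$, we may assume that $\gamma_2\le\gamma_1$ and $\gamma_1(p-2)>1$. Large constants $M$, $M'$, $L$, $k_1$ will be chosen in this order.

\textbf{Step 1: the background.} Let $0\le\chi\in C_c^\infty(\{|x|<3/4\})$ equal $1$ for $|x|\le1/2$. Let $\varrho_*\ge0$ be nonzero, homogeneous of degree $-\gamma_2-2$, smooth away from $0$, and zero for $x_N>0$. Put $\varrho=\varrho_*\chi(2\,\cdot)$ and $\varsigma=|x|^M\chi$. Define $y,u_0\in H_0^1(\Omega)$ by
\[
-\Delta y=\varrho,\qquad\Delta u_0=y^{m-1}.
\]
The Newtonian potential $y_*$ of $\varrho_*$ is positive, homogeneous of degree $-\gamma_2$, and harmonic for $x_N>0$. The difference $y-y_*$ is harmonic near $0$. So $y>0$ in $\Omega$, and near $0$ we have $y\approx|x|^{-\gamma_2}$ and $-u_0\approx|x|^{-\gamma_1}$. Also $y\in L^m$, since $m\gamma_2=m'(\gamma_1+2)<N$.

\textbf{Step 2: the cavities.} Let $D$ and $D'$ be the balls with centre $e_N$ and radii $R$ and $1/10$, where $R$ is slightly larger than $1/3$. Let $\mathcal C=\{R<|x-e_N|<2/5\}$. Let $D_k,D'_k,\mathcal C_k$ be their dilates by $\ell_k=2^{-k}$. The collar $\mathcal C_k$ meets no $D_j'$.

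Let $\varphi_j$ be real orthonormal Dirichlet eigenfunctions of $D$, with eigenvalues $\omega_j^2$, where $\omega:=\omega_1<\omega_2$. Let $\Phi_k\in\cH$ be the unit vector proportional to $(\varphi_1(\cdot/\ell_k)1_{D_k},0)$. The set $D_k\cap D_{k+1}$ is a thin lens, on which the two gradients are nearly opposite. Hence $c_0=|\langle\Phi_k,\Phi_{k+1}\rangle|>0$, and $c_0$ does not depend on $k$.

For real $\zeta\in C_c^\infty(D')$ put $h=2\omega y_*^{-1}(\Delta+4\omega^2)\zeta$ and $h_{jl}=\int h\varphi_j\varphi_l$. We choose $\zeta$ so that
\begin{equation}\label{h}
h_{11}=-4\omega,\qquad h_{1l}=0\quad\text{whenever }\omega_l=3\omega .
\end{equation}
If this were impossible, then for some $\varphi$ in the span of these $\varphi_l$ the function $\varphi_1(\varphi_1-\varphi)/y_*$ would be annihilated by $\Delta+4\omega^2$ in $D'$, hence in $D$ by analyticity. It has zero Cauchy data on $\partial D$, so it would vanish, which is absurd.

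Choose $\tau_k\approx k^{-2}$ with $\omega\tau_k/\ell_k\in2\pi\mathbb Z$. Put $t_k=\sum_{j>k}\tau_j$, $I_k=[t_k,t_{k-1}]$ and $T=t_{k_1-1}$. Only indices $k\ge k_1$ are used.

\textbf{Step 3: the nonlinearities and the first solution.} Let $\iota(t,x)=0$ on the sets $I_k\times D_k$ and $\R\times D_k'$, and $\iota=1$ elsewhere. For $0<|x|\le1/2$ define $\widetilde P$ by
\[
\widetilde P(x,y-\varsigma t)=y^{m-1}-t\varrho-\int_0^t\iota(t',x)\,dt',\qquad t\in\R .
\]
It is nondecreasing. During $I_k$ it is flat in $D_k$ and has the large slope $1/\varsigma$ in $\mathcal C_k$. Take $0\le\eta\in C_c^\infty(0,1)$ with $\int\eta=1$, and put
\begin{gather*}
u=u_0+ty-\tfrac12\varsigma t^2+\sum_kZ_k,\\
Z_k=\frac{L\ell_k^{2-\gamma_2}}{\tau_k}\,\eta\Big(\frac{t-t_k}{\tau_k}\Big)\zeta\Big(\frac x{\ell_k}\Big)\cos\frac{2\omega(t-t_k)}{\ell_k}.
\end{gather*}
For large $k_1$ and $t\le T$, the ratio $u_t/y$ is close to $1$, and $P(x,u_t)=\widetilde P(x,u_t)$.

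Define $f$ by \eqref{deff}, extended by constants outside the range of $u(\cdot,x)$. Then $f=f^1+f^2$, where $f^1(x,u)=\sum\Box Z_k$, and $f^2$ is bounded and uniformly Lipschitz. On $D'_k$,
\[
|f^1|\le C_L\ell_k^{-\gamma_2}\tau_k^{-1},\qquad|f^1_u|\le C_L(\ell_k\tau_k)^{-1},\qquad|f^1_{uu}|\le C_L\ell_k^{-3},
\]
and $f^1(x,\cdot)$ is supported where $|u|\approx\ell_k^{-\gamma_1}$. Since $\gamma_1(p-2)>1$, (FG) holds. Also $\sup_s|f(\cdot,s)|\in L^2(\Omega)$. So $u$ is a weak solution on $[0,T]$.

Let $f^{(K)}$ be obtained by deleting $f^1$ on the sets $D_j'$ with $j>K$. It is globally Lipschitz, and $u$ solves the corresponding equation on $[t_K,T]$.

\textbf{Step 4: amplification.} Let $\mathcal K_k=\{c\Phi_k+W':c\ne0,\ |W'|\le c_0|c|/4\}$. We claim that there is $k_0$ with the following property. Let $k_0\le k\le K$, let $v$ be a weak solution for $f^{(K)}$ on $I_k$, and put $w=v-u$ and $W=V-U$. Then
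\begin{equation}\label{amp}
\left.\begin{array}{r}W(t_k)\in\mathcal K_{k+1}\\ \cE:=|W(t_k)|\le\ell_k^{M'}\end{array}\right\}\quad\Longrightarrow\quad W(t_{k-1})\in\mathcal K_k,\quad|W(t_{k-1})|\ge2^{M'}\cE .
\end{equation}
It suffices to prove the conclusion along a subsequence of any sequence of such solutions with $k\to\infty$. We write $\ell=\ell_k$ and $\eps=\ell/\tau_k$.

\emph{The source.} Let $j\ne k$, $x\in D_j'$ and $t\in I_k$. Then $u(t,x)$ is at distance at least $c\ell_j^{-\gamma_2}\tau_j$ from the support of $f^1(x,\cdot)$. So $|f^1(v)-f^1(u)|\le C_L\tau_j^{-2}|w|$ there. Since $\|w\|_{L^2(D_j)}\lesssim\ell_j|W|$ for all $j$, we get $\|f^{(K)}(v)-f^{(K)}(u)\|_2\le C_L|W|/\tau_k$. Put $G=P(v_t)-P(u_t)$. The energy identity gives
\begin{equation}\label{crude}
\sup_{I_k}|W|^2+\int_{I_k}\!\int_\Omega Gw_t\le C_L\cE^2 .
\end{equation}
By the bounds on $f^1_u$ and $f^1_{uu}$ we also have
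\[
\|f^{(K)}(v)-f^{(K)}(u)-f^1_u(u)w\|_2\le C_L\big(\cE+\ell^{-3}\cE^{1+2/N}\big).
\]
For large $M'$ the integral of this over $I_k$ is $o(\cE)$.

\emph{The damping.} Put $\sigma=\cE^{2/3}$, and first let $t$ be at distance at least $\sigma$ from $\partial I_k$. In $D_k$ we have $G=0$ if $|w_t|\le\varsigma\sigma$. In $\mathcal C_k$ we have $|G|\ge\min\{|w_t|/\varsigma,\sigma\}$. For the remaining times, $|G|\le\sigma$ in $D_k$ if $|w_t|\le\varsigma\sigma$. By \eqref{crude},
\[
\int_{I_k}\!\int_{D_k}|G|\le C_L\ell^{-M}\cE^{4/3},\qquad\int_{I_k}\!\int_{\mathcal C_k}|w_t|\le C_L(\ell^{M/2}+\cE^{1/3})\cE .
\]

\emph{Rescaling.} Replace $w$ by $\cE^{-1}\ell^{(N-2)/2}w(t_k+\ell s,\ell x)$, where $0\le s\le1/\eps$. Take $M$, and then $M'$, large in terms of $N$. The rescaled $G$ then tends to $0$ in $L^1((0,1/\eps)\times D)$. By interpolation between $L^1(\mathcal C)$ and $H^1(\mathcal C)$, the trace of $w(s)-w(0)$ is $O(\ell)$ in $L^2(\partial D)$. The rescaled coefficient $\ell^2f_u^1(u)=\ell^2\Box\partial_tZ_k/u_t$ equals $\eps L\eta(\eps s)\sin(2\omega s)h+o(\eps)$, uniformly.

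Let $w_*$ be harmonic in $D$ with the trace of $w(0)$, and put $c_j=\int_D(w-w_*)\varphi_j$. Testing the equation with $\varphi_j1_D$ gives, for each $j$,
\begin{equation}\label{ode}
\ddot c_j+\omega_j^2c_j=\eps L\eta(\eps s)\sin(2\omega s)\int hw\varphi_j+\mathsf r_j,\qquad\|\mathsf r_j\|_{L^1(0,1/\eps)}\to0 .
\end{equation}
Also $\omega_jc_j=\omega_j^{-1}\int_D\nabla w\cdot\nabla\varphi_j+o(1)$.

\emph{Averaging.} Regard $z_j=e^{i\omega_js}(\omega_jc_j+i\dot c_j)$ as a function of $\eps s\in[0,1]$. Along a subsequence, each $z_j$ converges uniformly and $w_*$ converges in $L^2(D)$. We keep the same names for the limits. The functions $w(s)$ and $hw(s)$ range in compact subsets of $L^2(D)$, so their eigenfunction expansions converge uniformly. By the Riemann--Lebesgue lemma only the resonant terms of \eqref{ode} survive. By \eqref{h} we get $z_1'=L\eta\overline{z_1}$ and, for $j\ge2$,
\[
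z_j'=\frac{L\eta}4\Big(\sum_{\omega_l=\omega_j+2\omega}\frac{h_{jl}z_l}{\omega_l}-\sum_{\omega_l=\omega_j-2\omega}\frac{h_{jl}z_l}{\omega_l}-2\cdot1_{\{\omega_j=2\omega\}}\int hw_*\varphi_j\Big),
\]
where only $l\ge2$ occur. Here $\sum|z_j(0)|^2\le1$ and $\|w_*\|_2\le C$, with $C$ independent of $L$. The two matrices are time averages of unitary conjugates of $h$, so they are bounded on $\ell^2$.

The two sums cancel in the derivative of $\sum_{j\ge2}|z_j|^2/\omega_j$, so this quantity is at most $C(1+L)^2$. Inserting this bound in the system gives $\sum_{j\ge2}|z_j|^2\le C(1+L)^4$. Moreover $|\operatorname{Im}z_1(1)|\le1$. Since $W(t_k)\in\mathcal K_{k+1}$,
\[
|\operatorname{Re}z_1(1)|=e^L|\operatorname{Re}z_1(0)|\ge c_0e^L/2 .
\]
By the choice of $\tau_k$, $\langle W(t_{k-1}),\Phi_k\rangle/\cE\to\operatorname{Re}z_1(1)$. By \eqref{ode}, twice the work of the source tends to $\sum_j(|z_j(1)|^2-|z_j(0)|^2)$. So the energy identity gives
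\[
\limsup|W(t_{k-1})|^2/\cE^2\le(\operatorname{Re}z_1(1))^2+C(1+L)^4 .
\]
For large $L$ this proves \eqref{amp}.

\textbf{Step 5: the second solution.} Let $v^K$ be the solution for $f^{(K)}$ with $V^K(t_K)=U(t_K)+\delta\Phi_{K+1}$, and put $W=V^K-U$. By (V2) and the intermediate value theorem, we can choose $\delta\in(0,\ell_K^{M'}]$ so that
\[
\max_{k_0-1\le k\le K}\ell_k^{-M'}|W(t_k)|=1 .
\]
Then \eqref{amp} applies for $k=K,\dots,k_0$ in turn. It shows that the maximum is attained at $k=k_0-1$.

The solutions $v^K(t_K+\cdot)$ have data tending to $U(0)$, and their sources are dominated by a fixed $L^2$ function. So a subsequence converges almost everywhere to some $v$, and the sources converge to $f(v)$ in $L^2L^2$. By (V1) and monotonicity, the convergence holds in $C([0,T];\cH)$. Thus $v$ is a weak solution with $V(0)=U(0)$, and $|V(t_{k_0-1})-U(t_{k_0-1})|=\ell_{k_0-1}^{M'}>0$.
\end{proof}

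\begin{proof}[\bf Proof of Theorem \ref{t4}]
The Lipschitz bound, applied to time translates, would give $|U'(\tau)|\le C|U'(0)|$ for every small solution $U\in C^1([0,\tau];\cH)$ with $\tau\le T$. We construct a sequence of solutions which violates this. We work in the upper half ball with Dirichlet conditions, and extend $u$, $P$ and $f$ by odd reflection.

By the hypotheses we can choose $\gamma_1$ and $\gamma_3\in(0,1)$ with $\gamma_3>\gamma_2-\gamma_1$ and $1+\gamma_3<\gamma_1(p-2)$. For small $\ell$ put $\tau=\ell^{\gamma_3}$ and $S=\tau/\ell$.

\textbf{Step 1: a trapped mode.} Fix a closed ball $\mathcal B\subset\{x_N>0\}$. In its interior take a closed spherical shell $D$ and, disjoint from $D$, the support of a nonzero function $0\le\varrho\in C_c^\infty$. Let $b=0$ on $D$ and $b=S^2$ elsewhere. Let $\varphi_0$ be a radial Dirichlet eigenfunction of $D$, extended by zero, with eigenvalue $\omega^2>1$ and $\|\varphi_0\|_\infty=1$. By Sturm--Liouville theory, $\|\varphi_0\|_2\gtrsim1$ uniformly in $\omega$. Put $z=i\omega+S^{-1}\log\omega$ and $\varkappa=(z^2+S^2z)^{1/2}$, so that $\operatorname{Re}\varkappa\approx S\sqrt\omega$.

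Outside each boundary sphere of $D$, continue $\varphi_0$ by a multiple of $\rho^{(1-N)/2}e^{-\varkappa\operatorname{dist}(x,D)}$, where $\rho$ is the distance from the centre of $D$. Cut this off at a small fixed distance from $D$. The multiple, which is $O(1/S)$, is chosen to match the normal derivative of $\varphi_0$. Inside $D$, add a smooth function of size $O(1/S)$ with zero normal derivative, to match the values. We obtain $\varphi\in W^{2,\infty}$, supported in $\mathcal B$, with
\[
|(z^2+bz-\Delta)\varphi|+|\varphi-\varphi_0|\le C_\omega/S,
\]
and $\varphi\to\varphi_0$ in $H^1$ as $S\to\infty$.

Let $-\Delta y=\varrho$ in the half ball of radius $1/\ell$, with zero boundary values. Uniformly in $\ell$, we have $0\le y\lesssim\langle x\rangle^{1-N}$, $\|\nabla y\|_2\lesssim1$, and $y\ge4c>0$ on $\mathcal B$. For $0\le s\le S$ put
\[
Y=y-sS^{-2}\varrho+c\operatorname{Re}\big(e^{z(s-S)}\varphi\big).
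\]
Then $Y_{ss}-\Delta Y+bY_s$ is supported in $\mathcal B$ and bounded by $C_\omega/S$, and $|b(Y-y)|\le C_\omega S$. For small $\ell$, the norm $|(Y,Y_s)|$ is at most $C$ at $s=0$, and at least $c'\omega-C$ at $s=S$.

\textbf{Step 2: the solutions.} Take $\omega=\omega_k\to\infty$, and then $\ell=\ell_k$ decreasing sufficiently fast. On the disjoint balls $\ell\mathcal B$ put
\[
\widetilde P(x,v)=\big(\ell^{-\gamma_2}y(x/\ell)\big)^{m-1}+\ell^{-1}b(x/\ell)\big(v-\ell^{-\gamma_2}y(x/\ell)\big).
\]
This fixes $P$ through \eqref{med}. Define $u=u^k$ on $[0,\tau]$ by
\[
u_t=\ell^{-\gamma_2}Y(t/\ell,x/\ell),\qquad\Delta u(0)=u_{tt}(0)+P(x,u_t(0)),
\]
with zero boundary values. Since $\tau\ell^{-\gamma_2}=o(\ell^{-\gamma_1})$, on $\ell\mathcal B$ we have $P(x,u_t)=\widetilde P(x,u_t)$ and $\Delta u(0)\approx\ell^{-\gamma_1-2}$. Everywhere,
\[
0\le\Delta u(0)\lesssim\ell^{-\gamma_1-2}\langle x/\ell\rangle^{-(N-1)(m-1)},
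\]
and $(N-1)(m-1)>(N+2)/2$. It follows that $\sup_t|U^k(t)|\to0$. Moreover $|u|\approx\ell^{-\gamma_1}$ on $\ell\mathcal B$, and $|u|\lesssim\ell^{-\gamma_1}\langle x/\ell\rangle^{-(N-2)/2}$ everywhere, with constants independent of $k$.

The function $\Box u+P(x,u_t)$ vanishes at $t=0$ and outside $\ell\mathcal B$. On $\ell\mathcal B$ define $f$ by \eqref{deff}. By Step 1,
\[
|f_u|\le C_\omega(\ell\tau)^{-1}\le\ell^{-\gamma_1(p-2)} .
\]
Extend $f(x,\cdot)$, with the same Lipschitz bound, so that it vanishes unless $|u|\approx\ell^{-\gamma_1}$. Put $f=0$ outside the balls $\ell_k\mathcal B$. Then (FG) holds.

For $j\ne k$, the function $|u^k|$ is much smaller than $\ell_j^{-\gamma_1}$ on $\ell_j\mathcal B$, so $f(x,u^k)=0$ there. Thus all the $u^k$ are weak solutions of the same problem. By Step 1, $|(U^k)'(\tau)|/|(U^k)'(0)|\to\infty$.
\end{proof}

\end{document}
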